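# A top-down proof that extensive-form and behavioral correlated equilibria have the same outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Sandholm proved that every ε-extensive-form correlated equilibrium is outcome-equivalent to an ε-behavioral correlated equilibrium. We give a short, self-contained proof that uses neither conditional beliefs nor backward induction. We visit the information sets from the root down. At each one, a single substitution turns the regret there into a regret at its parent, which is already at most ε.

## 1. Previous work and what is new

In an *extensive-form correlated equilibrium* (EFCE), due to von Stengel and Forges [1], a mediator recommends actions one at a time. In the usual formulation, a player who disobeys receives no further advice. In a *behavioral correlated equilibrium* (BCE), due to Morrill et al. [2] and independently H. Zhang [3], the advice continues after disobedience and must still be worth following.

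Von Stengel and Forges showed that continuing the advice does not by itself change the achievable outcomes, because the extra advice can be made uninformative. B. H. Zhang and Sandholm [4] showed that it can also be made worth following: every ε-EFCE is outcome-equivalent to an ε-BCE. Their conversion takes polynomial time.

To my knowledge, theirs is the only previous proof. It has four parts.

1. For each sequence of recommendations, form the conditional distribution of the opponents' play.
2. By backward induction, find a response to that distribution that is optimal at all later information sets simultaneously.
3. At each unreached information set, locate the first disobeyed recommendation and insert the corresponding response.
4. Split the regret into a reached part and an unreached part, and bound them by separate arguments.

**The new contribution is a proof without parts 1–3, in which part 4 becomes a single equality**, equation (3) below. The only fact about optimization it uses is that a function on a finite nonempty set has a maximizer, and any maximizer will do. It proves the full theorem, with any number of players, chance moves, and no loss in ε.

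Two ideas are retained from [1, 4]: alter only the unreached recommendations, and let the replacements reveal nothing new. Restarting with a fresh optimal plan is also a familiar device, for instance in the reset strategies for stochastic games [5, 6]. No result from these papers is used.

Section 2 gives the definitions and Section 3 the entire proof. Section 4 recovers the polynomial-time conversion and extends the result to normal-form correlated equilibria.

## 2. Definitions and statement

Fix a finite extensive-form game with perfect recall. For a leaf $z$, let $u_i(z)$ be player $i$'s payoff, and let $p(z)$ be the product of the chance probabilities on the path to $z$.

By perfect recall, the information sets (*infosets*) of player $i$ form a forest under precedence $\preceq$. Add a root $\varnothing$, at which no action is taken, to obtain a tree $T_i$. The *subtree of $I$* consists of the infosets $L\succeq I$. Write $z\succ K$ if the path to $z$ passes through $K$; every leaf satisfies $z\succ\varnothing$. For each leaf $z$, the elements $K\prec z$ form a path in $T_i$ that starts at the root.

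A pure strategy $s\in X_i$ chooses an action $s_I$ at each infoset $I$ of player $i$. For a leaf or infoset $t\succeq K$, let $s(t\mid K)$ be $1$ if $s$ chooses all of player $i$'s actions on the way from $K$ to $t$, and $0$ otherwise. Put $s(t)=s(t\mid\varnothing)$, and say that $s$ *reaches* $t$ if $s(t)=1$.

For a pure profile $x$ and $K\in T_i$, the *counterfactual utility* is

$$
u_i(x;K)=\sum_{z\succ K}u_i(z)\,p(z)\,x_i(z\mid K)\prod_{j\ne i}x_j(z). \tag{1}
$$

At $K=\varnothing$ this is the ordinary expected utility. (The displayed formula in [4] omits $p(z)$, evidently a misprint. We include it, as in the standard definition used in [2].)

A *correlated profile* is a distribution $\pi$ over pure profiles. Its *outcome distribution* gives the leaf $z$ probability $p(z)\,\mathbb E_{x\sim\pi}\prod_j x_j(z)$. Two correlated profiles are *outcome-equivalent* if their outcome distributions agree.

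The *regret* against a map $\phi:X_i\to X_i$ at $K$ is

$$
R_i(\pi,\phi;K)=\mathbb E_{x\sim\pi}\big[u_i(\phi(x_i),x_{-i};K)-u_i(x;K)\big].
$$

For an infoset $L$, let the *observation* $o_L(s)$ be the list of pairs $(J,s_J)$ over the infosets $J\preceq L$ that $s$ reaches. A map $\phi$ is

- *causal* if each action $\phi(s)_L$ depends only on $o_L(s)$;
- *behavioral* if each action $\phi(s)_L$ depends only on $(s_J)_{J\preceq L}$.

Every causal map is behavioral. Since $o_L(s)$ determines $o_J(s)$ for $J\preceq L$, we also have:

$$
\text{if } f \text{ is causal, then } o_L(s) \text{ determines } f(s)_J \text{ for every infoset } J\preceq L. \tag{2}
$$

A correlated profile $\pi$ is an **ε-EFCE** if $R_i(\pi,\phi;\varnothing)\le\varepsilon$ for every player $i$ and causal $\phi$. It is an **ε-BCE** if $R_i(\pi,\phi;I)\le\varepsilon$ for every player $i$, behavioral $\phi$, and infoset $I$ of $i$.

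**Theorem** (Zhang and Sandholm [4]). *For every $\varepsilon\ge0$, every ε-EFCE is outcome-equivalent to an ε-BCE.*

## 3. The proof

Let $\pi$ be an ε-EFCE and fix a player $i$. For $g:X_i\to X_i$ and $K\in T_i$, put

$$
V_K(g)=\mathbb E_{x\sim\pi}\,u_i(g(x_i),x_{-i};K).
$$

Call a map $f$ *faithful* if $f(s)$ and $s$ always reach the same leaves. Call it *good at $K$* if $V_K(g)-V_K(f)\le\varepsilon$ for every causal $g$. We construct a faithful causal map that is good everywhere, visiting $T_i$ with parents before children.

**The root.** Let $f(s)$ copy $s$ at the infosets that $s$ reaches, and play a fixed default action at each other infoset. This map is causal and faithful. It therefore earns the same expected utility as obedience, so it is good at $\varnothing$ because $\pi$ is an ε-EFCE.

**An infoset $I$ with parent $J$.** Take any causal $g$ that maximizes $V_I$. We may assume that $g$ agrees with $f$ outside the subtree of $I$, since $V_I$ ignores those actions and causality is a separate condition at each infoset. Define

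$$
f'(s)=\begin{cases}
f(s)&\text{if } f(s)(I\mid J)=1,\\
g(s)&\text{otherwise.}
\end{cases}
$$

This map is causal. Outside the subtree the two cases agree, and inside it the observation determines which case applies, by (2).

The strategies $f'(s)$ and $f(s)$ differ only in the subtree of $I$, and only when *neither* moves from $J$ to $I$. Every path into the subtree from outside uses that move. Hence $f'(s)(z\mid K)=f(s)(z\mid K)$ for every $K$ outside the subtree and every $z\succ K$. So $f'$ is faithful, and it is still good at every previously visited $K$, including $J$.

The strategies $f'(s)$ and $g(s)$ differ only in the subtree of $I$, and only when *both* move from $J$ to $I$. In that case, subtract their sums (1) at $J$. The leaves not below $I$ cancel, and each leaf below $I$ contributes exactly what it contributes at $I$. Therefore

$$
V_I(g)-V_I(f')=V_J(g)-V_J(f')\le\varepsilon. \tag{3}
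$$

Since $g$ maximizes $V_I$, the map $f'$ is good at $I$. Replace $f$ by $f'$ and continue.

**Conclusion.** Construct such a map $f_i$ for each player, always using the original $\pi$. Let $\pi'$ be the law of $(f_1(x_1),\dots,f_n(x_n))$ for $x\sim\pi$. By faithfulness, $\pi'$ is outcome-equivalent to $\pi$, and replacing an opponent's $x_j$ by $f_j(x_j)$ does not change (1). If $\phi$ is behavioral, then $\phi\circ f_i$ is causal by (2). Thus, for every $K\in T_i$,

$$
R_i(\pi',\phi;K)=V_K(\phi\circ f_i)-V_K(f_i)\le\varepsilon. \qquad\blacksquare
$$

The case $K=\varnothing$ shows that $\pi'$ is also an ε-EFCE.

**Remark.** The simultaneous optimality in part 2 of the earlier proof cannot simply be dropped from that proof. Consider the one-player example in [4]. Action $L$ pays 2, while $R$ leads to a choice between $L'$, paying 1, and $R'$, paying 0. The strategy $(L,R')$ is optimal at the first infoset, but using it as the advice after disobedience leaves regret 1 at the second.

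In our proof, $g$ need only be optimal at $I$. Poor choices deeper in the tree are overwritten later, without affecting any value already secured.

## 4. Two by-products

### Polynomial-time conversion

As in [4], suppose that all data are rational and that the input has the form

$$
\pi=\sum_t\alpha_t\bigotimes_i\pi_i^t,
$$

where each $\pi_i^t$ is an explicit list of pure strategies with probabilities.

**Proposition** (also in [4]). *An outcome-equivalent ε-BCE in the same format can be computed from an ε-EFCE in polynomial time.*

*Proof.* Let $S$ be the set of strategies listed for player $i$. Run the construction, storing $f$ only on $S$. At the end, replace each listed $s$ by $f(s)$ and keep all weights. The only nontrivial operation is maximizing $V_I$. For this computational task we use standard dynamic programming.

We have $V_I(g)=\sum_{s\in S}\sum_{z\succ I}w(s,z)\,g(s)(z\mid I)$, where the coefficients

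$$
w(s,z)=u_i(z)\,p(z)\sum_t\alpha_t\,\pi_i^t(s)\prod_{j\ne i}\mathbb E_{x_j\sim\pi_j^t}\,x_j(z)
$$

are computable in polynomial time.

At each infoset $L$, partition $S$ into classes according to $o_L$. These partitions get finer down the tree. A causal map restricted to $S$ is exactly a free choice of one action for each pair $(L,C)$, where $C$ is a class at $L$.

Let $Z(L,a)$ be the set of leaves for which player $i$'s last move is $a$ at $L$. Let $N(L,a)$ be the set of children of $L$ in $T_i$ that follow $a$. Compute

$$
W(L,C)=\max_a\Bigg[\sum_{z\in Z(L,a)}\sum_{s\in C}w(s,z)+\sum_{L'\in N(L,a)}\ \sum_{\substack{C'\subseteq C\\ C'\text{ a class at }L'}}W(L',C')\Bigg].
$$

Distinct pairs $(L',C')$ in this sum govern disjoint sets of choices. By induction, $W(L,C)$ is therefore the maximum of $\sum_{s\in C}\sum_{z\succ L}w(s,z)\,g(s)(z\mid L)$ over causal $g$, and the maximizing actions attain it. Summing over the classes at $I$ shows that these actions maximize $V_I$.

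There are at most $|S|\,|T_i|$ pairs $(L,C)$. Each $W(L,C)$ is a sum of a subset of the coefficients, so it has polynomial bit length. ∎

### Normal-form correlated equilibria

An *ε-NFCE* satisfies $R_i(\pi,\phi;\varnothing)\le\varepsilon$ for every player $i$ and *every* map $\phi$. A *counterfactual ε-NFCE* satisfies the same bound at every infoset instead. Zhang and Sandholm ask in their conclusion whether the counterfactual requirement changes the complexity of computing or learning an NFCE. For computation, with output in the format above, it does not.

**Corollary.** *Every ε-NFCE is outcome-equivalent to a counterfactual ε-NFCE, and in the format above the conversion takes polynomial time. Conversely, every counterfactual ε-NFCE is an $m\varepsilon$-NFCE, where $m$ is the largest number of children of the root in any $T_i$.*

*Proof.* In Section 3, replace both "causal" and "behavioral" by "arbitrary". The causality checks become vacuous, and the rest of the argument is unchanged. In the algorithm, take every class to be a singleton.

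For the converse, (1) shows that $R_i(\pi,\phi;\varnothing)$ is the sum of $R_i(\pi,\phi;I)$ over the children $I$ of $\varnothing$. ∎

The construction needs all of $\pi$ in advance, so it does not address the questions in [4] about uncoupled learning dynamics.
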